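# Regular Gauges with a Singular Collinear Limit: The Wilson Line T in Coulomb Gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transverse Wilson line $T$ of soft-collinear effective theory (SCET) is usually set to 1 in gauges whose potential vanishes at infinity. We show that this rule fails in Coulomb gauge, which is regular at every finite momentum but singular in the collinear limit, and we construct its $T$ to all orders in the gluon field. We then derive, at order $\alpha_s^2$, a necessary and sufficient condition for omitting $T$ from an unpolarized transverse-momentum-dependent parton distribution (TMDPDF). The condition excludes all equal-time gauges that are symmetric under reflection of the beam axis. They give exactly half of the broadening caused by a spectator. For a hydrogen-like ion we obtain the mismatch to all orders in $Z\alpha$. It follows that the factorization formula now used to extract TMDPDFs from Coulomb-gauge lattice correlators is violated at leading power.

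---

Factorization theorems at small transverse momentum are built from collinear fields attached to light-like Wilson lines $W$. Following work in full QCD [1], Idilbi and Scimemi [2] showed that the SCET quark field also needs a transverse line $T$ at light-cone infinity, so that the building block is $T^\dagger W^\dagger\xi$. They reached three conclusions:

- In regular gauges, where the potential vanishes at infinity, $T=1$.
- In light-cone gauge with the Mandelstam–Leibbrandt (ML) prescription, $T$ is needed at one loop.
- With the $\pm i0$ and principal-value (PV) prescriptions, $T$ can be omitted from the one-loop jet once the zero-bin is subtracted.

The line was later included in the SCET Lagrangian and in the one-loop TMDPDF [3]. The sub-gauge condition behind the PV prescription was found in Ref. [4].

Whether $T$ can be omitted has since become a practical question. Coulomb gauge approaches light-cone gauge under a large boost [5]. Zhao [6] therefore proposed to obtain time-reversal-even TMDPDFs $f$ from equal-time Coulomb-gauge correlators $\tilde f$ with no Wilson line at all. The factorization formula, checked at one loop, reads in the form of Ref. [7]

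$$
\frac{\tilde f(x,b,P_z)}{\sqrt{S_r(b)}}=H(x,P_z)\,\exp\Big[\tfrac12\gamma_\zeta(b)\ln\frac{(2xP_z)^2}{\zeta}\Big]\,f(x,b,\zeta)+\text{power corrections}. \tag{1}
$$

The soft factor $S_r$, the hard factor $H$ and the Collins–Soper kernel $\gamma_\zeta$ do not depend on the target. Equation (1) underlies current lattice determinations of pion and proton TMDPDFs [7,8]. A recent review places $\tilde f$ in the same universality class as the correlator with Wilson lines [9].

This paper has three main results.

1. The collinear limit of Coulomb gauge has $W=1$ and $T\neq1$. We prove this and determine $T$ to all orders in the gluon field.
2. The one-loop rule for omitting $T$ is replaced by a sharp criterion at order $\alpha_s^2$. It covers Coulomb gauge and a general class of equal-time gauges, as well as the $\pm i0$ and PV prescriptions.
3. Equation (1) is false for the unpolarized TMDPDF. We give one counterexample in QCD and one in QED that is exact in $Z\alpha$.

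The mechanism is rescattering on spectators. It is known that rescattering changes unpolarized transverse-momentum distributions [10], and that in light-cone gauge the transverse link carries this effect [1,11]. The need for $T$ with the PV prescription is implicit in those works. The Coulomb-gauge line, the general criterion and the failure of Eq. (1) are, to our knowledge, new.

## I. The collinear field in a regular gauge and in Coulomb gauge

We absorb the coupling $g$ into $A_\mu$. A gauge transformation acts as $\psi\to V\psi$ and $A\to A^V=VAV^\dagger+iV\partial V^\dagger$. The link from $x'$ to $x$ is $[x,x']=\mathcal P\exp\big(i\int_{x'}^xA_\mu dx^\mu\big)$.

The target moves along $+z$ with velocity $v$ and Lorentz factor $\gamma$. In its rest frame, the laboratory slice $t_{\rm lab}=0$ consists of the points

$$
(t,z,x_\perp)=(vs,-s,x_\perp),\qquad y\equiv -z_{\rm lab}=s/\gamma .
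$$

The longitudinal potential on the slice is $A_s=vA_0-A_3$, or $A_y=\gamma A_s$ in the laboratory. At $v=1$ the slice is the light front $x^+=0$, with $s=x^-/\sqrt2$. The collinear limit is $\gamma\to\infty$ at fixed $s$ and $x_\perp$. On the light front we define

$$
W^\dagger(s,x_\perp)=[(\infty,x_\perp),(s,x_\perp)],\qquad U(x_\perp)=W^\dagger(-\infty,x_\perp)\equiv e^{i\theta(x_\perp)} . \tag{2}
$$

Let $A_\mu$ be smooth and vanish outside a ball of radius $R$ in the rest frame. It need not solve any field equation. In this reference gauge $T=1$.

Let $V_\gamma$ be the transformation to Coulomb gauge on the slice that tends to 1 at infinity. The Coulomb-gauge quark field is then the dressed field $V_\gamma\psi$ [12]. At finite $\gamma$ the transformed potential falls off at infinity, so the gauge is regular.

In the Appendix we prove that

$$
\lim_{\gamma\to\infty}V_\gamma(s,x_\perp)=T_C(x_\perp)\,W^\dagger(s,x_\perp). \tag{3}
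$$

This holds at every order in $g$, and for the summed series when $g$ is small enough. The matrix $T_C$ depends on the field only through $U$. It is the boundary value $T_C=G_+|_{y=0}$ of a pair of harmonic maps $G_\pm$ from the half-space $y>0$ into $SU(N_c)$:

$$
\begin{aligned}
&\nabla\cdot\big(G_\pm\nabla G_\pm^\dagger\big)=0,\qquad G_\pm\to1\ \text{at infinity},\\
&G_-=G_+U\quad\text{and}\quad G_+\partial_yG_+^\dagger+G_-\partial_yG_-^\dagger=0\quad\text{at } y=0 .
\end{aligned}\tag{4}
$$

This matrix is the $T$ line of Ref. [2]. By Eq. (3), a longitudinal link between two finite values of $s$ becomes, in Coulomb gauge,

$$
T_CW^\dagger(s)\,[s,s']\,W(s')T_C^\dagger=1 .
$$

A transverse link at $s>R$ equals 1 in the reference gauge. In Coulomb gauge it therefore becomes $T_C(x'_\perp)T_C^\dagger(x_\perp)$, whatever its path. Sending $x'_\perp$ to infinity gives $T^\dagger=T_C^\dagger$. Hence $T^\dagger W^\dagger\psi$ is the same in the two gauges to all orders, and $W^\dagger\psi$ is not.

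Equation (4) can be solved order by order in $\theta$. With $K=\sqrt{-\nabla_\perp^2}$, the Appendix gives

$$
T_C=\exp\Big(-\frac i2\,\theta+\frac18\,K^{-1}[\theta,K\theta]+O(\theta^3)\Big). \tag{5}
$$

The PV sub-gauge of Ref. [4] gives the same expression with $K$ replaced by $K^2$. The two gauges thus agree at linear order but have different non-Abelian limits.

A regular gauge can produce $T\ne1$ because the limits $s\to\infty$ and $\gamma\to\infty$ do not commute. A Coulomb-gauge mode with transverse momentum $k$ decays like $e^{-k|s|/\gamma}$. At finite $\gamma$ its effect sits in the distant part of the light-like line. The collinear expansion moves that part to infinity, where it appears as $T$.

## II. The TMDPDF without T in $\pm i0$, PV and Coulomb gauges

Consider a gauge reached by $V=e^{i\omega}$. We assume that $\omega$ is a power series in $A$ and is covariant under constant color rotations. We also assume that its linear term has the collinear limit

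$$
\omega^{(1)}(s,k)=\int_s^\infty ds'\,A_s(s',k)-C(k)\int_{-\infty}^\infty ds'\,A_s(s',k), \tag{6}
$$

where $C$ is a bounded real function of the modulus $k$ of the transverse momentum. Then $T=1-iC\theta+\dots$.

In light-cone gauge, Eq. (6) is the choice of an inverse for $\partial_s$, and $C$ is the coefficient $C_\infty$ of Ref. [2]. It equals $0$, $1$ and $1/2$ for the $+i0$, $-i0$ and PV prescriptions, where $+i0$ denotes the pole of $W$. We leave aside the ML prescription, which is already known to require $T$.

Equal-time gauges that are invariant under translations and transverse rotations also belong to this class. Their linear term is

$$
\omega^{(1)}(\mathbf x)=\int d^3x'\,\mathbf E(\mathbf x'-\mathbf x)\cdot\mathbf A(\mathbf x'),\qquad \nabla\cdot\mathbf E=\delta^{(3)} .
$$

Suppose that $E_\perp(y,k)$ is locally integrable in $y$. Then $E_y(y,k)$ has one-sided limits at $y=0$, and they differ by 1. Moreover,

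$$
\omega^{(1)}(s,k)=\int ds'\Big[E_y\Big(\frac{s'-s}{\gamma},k\Big)A_s(s',k)+\frac1\gamma\,E_\perp\Big(\frac{s'-s}{\gamma},-k\Big)\cdot A_\perp(s',k)\Big].
$$

The second term vanishes as $\gamma\to\infty$. The first gives Eq. (6) with $C=-E_y(0^-,k)$. If the gauge is symmetric under $y\to-y$, then $E_y$ is odd and $C=1/2$.

The quark correlator with $T$ omitted is

$$
\Phi_V=\big\langle\bar\psi(x_2)V^\dagger(x_2)\,\gamma^+\,V(x_1)\psi(x_1)\big\rangle,\qquad b=x_{2\perp}-x_{1\perp}. \tag{7}
$$

Restoring $T$ replaces $V$ by $W^\dagger$, which gives the TMDPDF of semi-inclusive deep-inelastic scattering.

To compare the two we need a target with a spectator. Take a color-averaged quark wave packet near $s=0$, together with a color-singlet pair of static quarks. The pair sits at transverse positions $R_1,R_2$ and at $s=\ell$ or $s=-\ell$. We compute the lowest-order term that involves both the packet and the pair. We take $\gamma\to\infty$ first and then $\ell\to\infty$.

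One-gluon exchange with the pair vanishes by color, so this term has two gluons attached to the pair and is of order $g^4$. The singlet average $\langle t^a_Qt^b_Q\rangle=\delta^{ab}/2N_c$ is symmetric. The ordering of the vertices on the static lines is therefore immaterial, and the gluons act as the classical Coulomb field of the pair. There are three kinds of graph.

- The two gluons merge, in a three-gluon vertex or in the quadratic term of $\omega$. The result is an adjoint quantity, and its singlet average is zero.
- At least one gluon ends on the quark line. The graph is proportional to the field of the pair at the packet, which vanishes as $\ell\to\infty$.
- Both gluons end on factors of $\omega^{(1)}$. Only these graphs remain.

Integrating the Coulomb potentials along $s$ gives, up to an irrelevant sign,

$$
\theta=t^at^a_Q\,\vartheta,\qquad \vartheta(x_\perp)=2\alpha_s\ln\frac{|x_\perp-R_2|}{|x_\perp-R_1|}.
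$$

At the packet, Eq. (6) gives $\omega^{(1)}=t^at_Q^a\,\varphi$ with $\varphi=(\sigma-C)\vartheta$. Here $\sigma=1$ if the pair lies on the path of $W$, and $\sigma=0$ if it lies on the other side. Since $\langle(t^at_Q^a)^2\rangle=C_F/2N_c$,

$$
\langle V^\dagger(x_2)V(x_1)\rangle=1-\frac{C_F}{4N_c}\big[\varphi(x_{2\perp})-\varphi(x_{1\perp})\big]^2 . \tag{8}
$$

We now average over the two sides with equal weights and over the orientation of $R_1-R_2$, whose length is $d$. We also spread the pair over a wide transverse area with density $n$. Parseval's identity, with

$$
|\tilde\vartheta(k)|^2=\frac{32\pi^2\alpha_s^2}{k^4}\big[1-\cos k\cdot(R_1-R_2)\big],
$$

then gives at every $x$

$$
\frac{\Phi_V}{\Phi_0}=1-n\,\frac{2\alpha_s^2C_F}{N_c}\int\frac{d^2k}{k^4}\;w(k)\,[1-J_0(kd)]\,[1-J_0(kb)], \tag{9}
$$

$$
w=(1-C)^2+C^2=1-2C(1-C). \tag{10}
$$

Here $\Phi_0$ is the correlator without the pair. Soft and zero-bin subtractions amount to division by a vacuum matrix element of Wilson lines [13]. They cancel in this ratio, as does any other target-independent factor.

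For constant $w$, Eq. (9) becomes

$$
\frac{\Phi_V}{\Phi_0}=1-w\,n\,\frac{\pi\alpha_s^2C_F}{N_c}\,b_<^2\Big(1+\ln\frac{b_>}{b_<}\Big), \tag{11}
$$

where $b_<$ and $b_>$ are the smaller and the larger of $b$ and $d$. The physical TMDPDF has $w=1$. In that case Eq. (11) is $1-n\sigma_{dd}/4$, with $\sigma_{dd}$ the standard dipole–dipole cross section [14]. This is the expected attenuation when half of the spectators are crossed.

We can now state the criterion. **Omitting $T$ leaves the unpolarized TMDPDF of these targets unchanged at order $\alpha_s^2$ if and only if $C(1-C)=0$ for almost all $k$.**

Sufficiency is Eq. (10). For necessity, subtract the $w=1$ result from Eq. (9) and apply $\nabla_b^2$. The outcome is proportional to the Fourier transform of $C(1-C)[1-J_0(kd)]/k^2$. Since $1-J_0(kd)>0$ for $k\neq0$, it vanishes identically only if $C(1-C)=0$.

If $C$ is continuous for $k>0$, only $C=0$ and $C=1$ remain. For the $\pm i0$ prescriptions that realize these values, $V$ is the future- or past-pointing Wilson line. Time reversal then makes the unpolarized distributions equal to all orders [15].

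| Gauge | $C$ | $w$ |
|---|---|---|
| Light-cone, $+i0$ | $0$ | $1$ |
| Light-cone, $-i0$ | $1$ | $1$ |
| Light-cone, PV | $1/2$ | $1/2$ |
| Coulomb, or any reflection-symmetric equal-time gauge | $1/2$ | $1/2$ |
| Tilted Coulomb, Eq. (17) | $\frac12\Big(1-\frac{\kappa}{\sqrt{\kappa^2+4k^2}}\Big)$ | $1-\frac{2k^2}{\kappa^2+4k^2}$ |

*Table I. The coefficient $C$, and the fraction $w$ of the spectator broadening that survives when $T$ is omitted.*

The factor $1/2$ has a simple origin. The physical Wilson line receives a full kick from half of the spectators. The Coulomb dressing receives half a kick from all of them. The broadening is quadratic in the kick.

## III. The TMDPDF of a hydrogen-like ion

The same effect can be computed in a single bound state, at any boost and with any number of exchanges. Consider an electron of mass $m$ bound to an infinitely heavy nucleus, and let $\alpha\to0$ at fixed $Z\alpha<1$.

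In this limit the nucleus is an external field, $A_0=Z\alpha/r$. The target-independent factors in Eq. (1) depend on $\alpha$ but not on $Z$, so they equal 1. We subtract the correlator of the bare nucleus, which removes the Dirac sea. Equation (1) is linear, so it must hold for the difference.

Let $\rho$ be the transverse distance from the nucleus, so that $r^2=s^2+\rho^2$. The exact transformation to laboratory Coulomb gauge is known [16] and is checked in the Appendix. Its phase is

$$
\omega_\gamma=-\frac{Z\alpha}{v}\Big[\operatorname{arsinh}\frac s\rho-\operatorname{arsinh}\frac{s}{\gamma\rho}\Big]\ \xrightarrow{\ \gamma\to\infty\ }\ -Z\alpha\operatorname{arsinh}\frac s\rho . \tag{12}
$$

A light-like line ending at large $s=L$ has the phase $Z\alpha[\ln(2L/\rho)-\operatorname{arsinh}(s/\rho)]$. Therefore

$$
T_C=(\rho/2L)^{iZ\alpha}=e^{-i\theta/2}, \tag{13}
$$

in agreement with Eq. (5). The length $L$ cancels in the correlator.

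The normalized Dirac ground state is

$$
\psi=h(r)\begin{pmatrix}\chi\\ i\eta\,\boldsymbol\sigma\cdot\hat{\mathbf r}\,\chi\end{pmatrix},\qquad h\propto r^{\nu-1}e^{-r/a},
$$

with $\nu=\sqrt{1-Z^2\alpha^2}$, $\eta=Z\alpha/(1+\nu)$ and $a=1/(mZ\alpha)$.

The dressing has modulus one and $\psi$ decays exponentially. By dominated convergence, the limit $\gamma\to\infty$ commutes with the integral over the position of the nucleus and with the Fourier transform to $x$. If Eq. (1) held, the two limiting correlators would thus agree at every longitudinal separation. It suffices to compare them at $s_1=s_2=s$, which corresponds to integrating over $x$.

Let $\boldsymbol\rho_1=\boldsymbol\rho$ and $\boldsymbol\rho_2=\boldsymbol\rho+\mathbf b$. The spin average gives

$$
\psi^\dagger(\mathbf r_2)(1+\gamma^0\gamma^3)\psi(\mathbf r_1)=h(r_1)h(r_2)\Big[1+\eta^2\,\hat{\mathbf r}_1\cdot\hat{\mathbf r}_2+i\eta s\Big(\frac1{r_2}-\frac1{r_1}\Big)\Big].
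$$

The Coulomb dressing multiplies this by $e^{i\delta}$, where

$$
\delta=Z\alpha\big[\operatorname{arsinh}(s/\rho_2)-\operatorname{arsinh}(s/\rho_1)\big].
$$

The imaginary part of the product is odd in $s$. The integral over $s$ therefore gives the real function

$$
N(\boldsymbol\rho_1,\boldsymbol\rho_2)=\int ds\,h(r_1)h(r_2)\Big[(1+\eta^2\,\hat{\mathbf r}_1\cdot\hat{\mathbf r}_2)\cos\delta-\eta s\Big(\frac1{r_2}-\frac1{r_1}\Big)\sin\delta\Big].
$$

The Coulomb-gauge correlator, normalized to 1 at $b=0$, is $F_C(b)=\int d^2\rho\,N$. The physical correlator $F(b)$ contains the additional factor $T_C(\rho_2)T_C^\dagger(\rho_1)=(\rho_2/\rho_1)^{iZ\alpha}$. The substitution $\boldsymbol\rho\to-\boldsymbol\rho-\mathbf b$ leaves $N$ unchanged and exchanges $\rho_1$ with $\rho_2$, so only the real part of this factor contributes. To all orders in $Z\alpha$,

$$
F_C(b)-F(b)=\int d^2\rho\;N(\boldsymbol\rho_1,\boldsymbol\rho_2)\Big[1-\cos\Big(Z\alpha\ln\frac{\rho_2}{\rho_1}\Big)\Big]. \tag{14}
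$$

Expanding at fixed $b/a$, with $\phi(r)=e^{-r/a}/\sqrt{\pi a^3}$, we find

$$
F_C(b)-F(b)=\frac{(Z\alpha)^2}{2}\int d^3r\;\phi(r)\,\phi(|\mathbf r+\mathbf b|)\,\ln^2\frac{|\boldsymbol\rho+\mathbf b|}{\rho}+O\big((Z\alpha)^4\big). \tag{15}
$$

The integral is strictly positive for every $b\neq0$. For $b\ll a$ it is dominated by $b\ll\rho\ll a$. There the logarithm is $\mathbf b\cdot\boldsymbol\rho/\rho^2$ and $\int ds\,\phi^2=1/\pi a^2$, so the leading term of Eq. (15) behaves as

$$
\frac{(Z\alpha)^2}{2}\,\frac{b^2}{a^2}\,\ln\frac ab . \tag{16}
$$

The mismatch survives at infinite momentum and depends on both the charge and the size of the target.

## IV. Applications and conclusions

Equations (11) and (15) each contradict Eq. (1). No choice of soft factor, hard factor or evolution kernel can repair it, because none of these depends on the spectator. The one-loop checks could not detect the problem, since it requires a spectator and two exchanges.

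The mismatch need not cancel in flavor ratios such as those of Ref. [7]. An electron and a muon bound to the same nucleus have different values of $b/a$, and hence different relative corrections in Eq. (15).

Two other uses of Coulomb gauge are untouched by our argument. The factors of $T$ cancel at $b=0$, so we find no obstruction for collinear distributions. The mismatch is also independent of $\gamma$, so it does not by itself affect extractions of the Collins–Soper kernel from the momentum dependence.

Section II shows that another reflection-symmetric gauge would not help. The symmetry can, however, be broken by a local condition similar to the flow gauges of Ref. [17]:

$$
\nabla\cdot\mathbf A+\kappa A_y=0,\qquad \kappa>0. \tag{17}
$$

At linear order, $(\nabla^2+\kappa\partial_y)\,\omega=-(\nabla\cdot\mathbf A+\kappa A_y)$. With $D=\sqrt{\kappa^2+4k^2}$, the Green function is $-D^{-1}e^{-\kappa y/2-D|y|/2}$. This gives $E_y(0^\pm,k)=\frac12(\kappa/D\pm1)$, and hence the last line of Table I. For $\kappa\gg k$ one has $C\simeq k^2/\kappa^2$, so the full two-gluon broadening is recovered as $\kappa\to\infty$, with no explicit Wilson line. We have established this only at the order of Section II.

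The scope of our results is as follows. Equation (3) holds to all orders in a given collinear field and does not include loop corrections. The counterexamples are complete at the orders stated, which is enough to refute Eq. (1). We have not proved a corrected factorization theorem, and we have not estimated the size of the effect in the proton.

In summary, the behavior of the potential at infinity, taken at finite momentum, does not decide whether $T$ is needed. What decides it is the coefficient $C$ in the collinear limit. Coulomb gauge has $C=1/2$, and its $T$ line, given by Eq. (4), must be kept.

## Appendix

**Proof of Eqs. (3) and (4).** We first remove the large component $A_y=\gamma A_s$. We then reach Coulomb gauge by a contraction argument of the type used by Uhlenbeck [18].

Let $W_v^\dagger$ and $U_v=e^{i\theta_v}$ be the lines (2) on the slice of velocity $v$. They converge with all derivatives as $v\to1$. For small $g$, the function $\theta_v$ is smooth, of order $g$, and supported in $|x_\perp|\le R$.

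Choose a smooth function $\tau(y)$ that equals 0 for $y\ge-R$ and 1 for $y\le-2R$. Define

$$
S_v=e^{-i\tau(y)\theta_v(x_\perp)},\qquad V_0=S_v\,W_v^\dagger(\gamma y,x_\perp),\qquad B_\gamma=A^{V_0}.
$$

The transformation $V_0$ equals 1 outside a compact set that does not depend on $\gamma$. The factor $W_v^\dagger$ sets $A_y$ to zero and leaves the transverse components $W_v^\dagger A_iW_v+iW_v^\dagger\partial_iW_v$, which are bounded uniformly in $\gamma$. The factor $S_v$ has uniformly bounded derivatives. Thus $B_\gamma$ has fixed compact support and $|B_\gamma|\le c|g|$.

At fixed $y\neq0$, with $S=S_{v=1}$,

$$
B_\gamma\to B_\infty=\begin{cases}0,&y>0,\\ i(SU)\nabla(SU)^\dagger,&y<0.\end{cases} \tag{A1}
$$

By dominated convergence, $B_\gamma\to B_\infty$ in the space $X=L^2\cap L^4(\mathbb R^3)$.

Let $Y$ be the space of Lie-algebra-valued functions $u\in L^6$ with norm $\|u\|_Y=\|\nabla u\|_X$. We use two standard facts [19].

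- By the Sobolev and Morrey inequalities, every $u\in Y$ tends to zero at infinity. Its supremum and its Hölder norm of exponent $1/4$ are bounded by $c\|u\|_Y$.
- By the Calderón–Zygmund inequality, $\nabla^{-2}\nabla\cdot$ is a bounded map from $X$ to $Y$.

Under the transformation $e^{iu}$, a potential $B$ becomes $B+\nabla u+M$, where

$$
M(u,B)=\big(e^{i\,{\rm ad}\,u}-1\big)B+\Big(\frac{e^{i\,{\rm ad}\,u}-1}{i\,{\rm ad}\,u}-1\Big)\nabla u .
$$

The Coulomb condition is therefore equivalent to

$$
u=-\nabla^{-2}\nabla\cdot\big[B+M(u,B)\big]. \tag{A2}
$$

The supremum bound gives, for $u,u'$ in the unit ball of $Y$,

$$
\|M(u,B)-M(u',B)\|_X\le c\,\big(\|B\|_X+\|u\|_Y+\|u'\|_Y\big)\,\|u-u'\|_Y .
$$

Also $M(0,B)=0$, and $M$ is affine in $B$ with a coefficient bounded by $c\|u\|_Y$. For small $\|B\|_X$, Eq. (A2) is thus a contraction on a small ball of $Y$, and its fixed point is a Lipschitz function of $B$.

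Let $u_\gamma$ and $u_\infty$ be the fixed points for $B_\gamma$ and $B_\infty$. Then $V_\gamma=e^{iu_\gamma}V_0$, and $u_\gamma\to u_\infty$ in $Y$, hence uniformly. At fixed $s$ and large $\gamma$ we have $S_v=1$ at $y=s/\gamma$. Since $u_\infty$ is continuous,

$$
V_\gamma(s,x_\perp)=e^{iu_\gamma(s/\gamma,\,x_\perp)}\,W_v^\dagger(s,x_\perp)\ \to\ e^{iu_\infty(0,x_\perp)}\,W^\dagger(s,x_\perp).
$$

This is Eq. (3), with $T_C=e^{iu_\infty(0,x_\perp)}$. By Eq. (A1), $T_C$ depends only on $U$.

All the estimates hold for complex $g$ in a disc independent of $\gamma$, with daggers read as inverses. The iterates of Eq. (A2) are analytic in $g$ and converge uniformly, so $V_\gamma$ is analytic and uniformly bounded there. Cauchy's formula then gives Eq. (3) for each Taylor coefficient. These coefficients are the usual perturbative ones, because each solves a Poisson equation whose decaying solution is unique.

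Finally, for $y>0$ set $G_+(y)=e^{iu_\infty(y)}$ and $G_-(y)=e^{iu_\infty(-y)}S(-y)U$. At $y=0$ these satisfy $G_-=G_+U$. By Eq. (A1), the limiting Coulomb potential is the pure gauge generated by $G_+$ on one side and by the mirror image of $G_-$ on the other. Its divergence vanishes as a distribution. It is therefore divergence-free in each half-space and has a continuous normal component. These are the remaining conditions in Eq. (4).

**Derivation of Eq. (5).** Write $G_\pm=e^{iu_\pm}$, so that

$$
iG_\pm\nabla G_\pm^\dagger=\nabla u_\pm+\tfrac i2[u_\pm,\nabla u_\pm]+O(u^3).
$$

The bulk equation gives $\nabla^2u_\pm=O(u^3)$. Through second order we may then replace $\partial_y$ by $-K$. The boundary conditions become

$$
u_-=u_++\theta+\tfrac i2[u_+,\theta],\qquad \sum_\pm\Big(Ku_\pm+\tfrac i2[u_\pm,Ku_\pm]\Big)=0 .
$$

At first order, $u^{(1)}_\pm=\mp\theta/2$. At second order the first condition gives $u_+^{(2)}=u_-^{(2)}$. The second then gives $2Ku_+^{(2)}=-\frac i4[\theta,K\theta]$, which is Eq. (5).

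The PV sub-gauge condition of Ref. [4] is $\partial_i[A_i(s=\infty)+A_i(s=-\infty)]=0$. It leads to the same two equations with $K^2$ in place of $K$.

**Verification of Eq. (12).** Let $\Lambda_\gamma=\operatorname{arsinh}(s/\gamma\rho)$ and $\mathcal D_\gamma=\gamma^2\partial_s^2+\nabla_\perp^2$. We have $\Lambda_1=\int_0^sds'/r'$ and $\nabla^2(1/r)=-4\pi\delta^{(3)}$. After rescaling $s$, these give for every $\gamma$

$$
\mathcal D_\gamma\Lambda_\gamma=-2\pi\,{\rm sgn}(s)\,\delta^{(2)}(\boldsymbol\rho).
$$

It follows that

$$
\mathcal D_\gamma(\Lambda_1-\Lambda_\gamma)=(\gamma^2-1)\,\partial_s^2\Lambda_1=\gamma^2v^2\,\partial_s\frac1r .
$$

With $A_s=vZ\alpha/r$, the function in Eq. (12) therefore satisfies $\mathcal D_\gamma\omega_\gamma=-\gamma^2\partial_sA_s$, which is the laboratory Coulomb condition. It is bounded, since $|\Lambda_1-\Lambda_\gamma|\le\ln\gamma$. By Liouville's theorem it is the only bounded solution, up to a constant that cancels in Eq. (7).

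Superposing two such solutions with opposite charges confirms Eq. (6), with $C=1/2$, for the static pair of Section II.
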